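\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ou}{\mathcal{O}^{\times}}
\newcommand{\Fx}{F^{\times}}
\newcommand{\dm}{\,d^{\times}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Bessel functions and local symmetric square factors on $GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ odd. Jo proved that the symmetric square $L$-function of an irreducible admissible representation of $GL_2(F)$, defined by Rankin-Selberg integrals, is the corresponding Artin $L$-function. We give a short local proof, which includes the discrete series. A product formula for the Bessel function identifies the $\gamma$-factor. The $L$-function is then determined because two polynomials have their zeros on different vertical lines. Stability under highly ramified twists follows from the same formulas.
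\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field whose residue field has odd cardinality $q$, and let $\psi$ be a non-trivial character of $F$. To an irreducible admissible representation $\pi$ of $GL_2(F)$, Yamana \cite{Ya} attaches a family of integrals involving the metaplectic double cover, following Shimura \cite{Sh}, Gelbart and Jacquet \cite{GJ}, and Bump and Ginzburg \cite{BG}. The integrals formed with good sections span a fractional ideal of $\mathbb{C}[q^{\pm s/2}]$, whose normalized generator is denoted by $L(s,\pi,\Sym)$. Their functional equation defines $\gamma$- and $\varepsilon$-factors. The aim of this note is a short proof of the following two theorems of Jo \cite{Jo}.

\begin{theorem}[Equality of $L$-functions]\label{thmL}
For every irreducible admissible representation $\pi$ of $GL_2(F)$, with Langlands parameter $\rho(\pi)$,
\[
L(s,\pi,\Sym)=L(s,\Sym(\rho(\pi))).
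\]
\end{theorem}

\begin{theorem}[Stability]\label{thmS}
Suppose that two irreducible admissible representations $\pi$ and $\sigma$ of $GL_2(F)$ have equal central characters. If the conductor of a character $\chi$ of $\Fx$ is large enough, then $\pi\otimes\chi$ and $\sigma\otimes\chi$ have the same symmetric square $\gamma$- and $\varepsilon$-factors, and
\[
L(s,\pi\otimes\chi,\Sym)=L(s,\sigma\otimes\chi,\Sym)=1.
\]
\end{theorem}

The proof of Theorem \ref{thmL} in \cite{Jo} avoids computing the $\gamma$-factor directly. It quotes the discrete series case from \cite{Ya} and treats induced representations by the method of Cogdell and Piatetski-Shapiro \cite{CPS}. This requires derivatives, exceptional poles, Kaplan's results on $\theta$-distinguished representations \cite{Ka17}, and a deformation to general position followed by specialization. We compute the $\gamma$-factor first, and none of these steps is then needed.

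\begin{theorem}[Equality of $\gamma$-factors]\label{thmG}
There is an eighth root of unity $c_\psi$, depending only on $\psi$, such that for every irreducible admissible representation $\pi$ of $GL_2(F)$,
\[
\gamma(s,\pi,\Sym,\psi)=c_\psi\,\gamma(s,\Sym(\rho(\pi)),\psi).
\]
\end{theorem}

Here is the argument. Let $\pi$ be generic, with Bessel function $j$ and central character $\omega$. Up to $c_\psi$ and a common normalizing factor, $\gamma(s,\pi\times\pi,\psi)$ is the Mellin transform of $j(x)^2$, and $\gamma(s,\pi,\Sym,\psi)$ is that of $\psi(2x)j(-x^2)$. One identity between $2\times2$ matrices relates these two functions by a Fourier transform. So the quotient of their Mellin transforms is Tate's factor $\gamma(s,\omega,\psi)$, and this is Theorem \ref{thmG}. Next, there are two kinds of good sections. By Theorem \ref{thmG} and Hecke theory, the integrals of each kind generate the Artin $L$-function times a polynomial. The zeros of the two polynomials lie on different vertical lines, and Theorem \ref{thmL} follows.

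We use no result proved in \cite{Jo}. From \cite{Ya} we take only what is needed to define the factors. The other inputs are Tate's functional equation, the Kirillov model and Hecke integrals for $GL_2$, the formulas for the Weil representation, and the factors of the pair $\pi\times\pi$. The latter agree with those of $\rho(\pi)\otimes\rho(\pi)$ by a defining property of the local Langlands correspondence \cite{HT,He}. Theorem \ref{thmL} uses Theorem \ref{thmG} only up to a unit, so it needs this agreement only for the factor $L(s,\pi\times\pi)$, which is computed in \cite[\S 1]{GJ}.

Several ingredients come from earlier work. The expression of the $\gamma$-factor of $GL_2\times GL_2$ through a product of Bessel functions is due to Soudry \cite{So}. Metaplectic Bessel functions were studied by Gelbart and Piatetski-Shapiro \cite{GPS}. Chai and Zhang \cite{CZ} and Jo \cite[\S 5]{Jo} prove stability by writing a difference of $\gamma$-factors as a Mellin transform, and our proof of Theorem \ref{thmS} is a shorter form of theirs. The product formula of \S\ref{product} is an analogue of Macdonald's formula for a product of classical Bessel functions, and the relation behind it is the one exploited in \cite[\S 2]{JL}. Sakellaridis \cite{Sa} passes from Rankin-Selberg theory to the symmetric square in a related way, at the level of orbital integrals. Finally, the counterpart of Theorem \ref{thmG} for Shimura type integrals on $SL_2$ falls under the work of Kaplan \cite{Ka15}, who verifies the properties characterizing Shahidi's $\gamma$-factors. The proof given here needs neither multiplicativity nor a global functional equation for the metaplectic integrals.

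Section \ref{sec2} recalls the definitions. Theorems \ref{thmG}, \ref{thmL} and \ref{thmS} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

\section{The Two Rankin-Selberg Integrals}\label{sec2}

\subsection{Whittaker models}
Let $\mathcal{O}$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and put $R=\mathbb{C}[q^{\pm s/2}]$. We write $\Sc(X)$ for the space of locally constant, compactly supported functions on $X$. The measure $dx$ is self-dual for $\psi$, and $d^\times x=dx/|x|$. With $\hat\phi(y)=\int_F\phi(x)\psi(xy)\,dx$ and $\zeta(s,\chi,\phi)=\int_{\Fx}\phi(x)\chi(x)|x|^s\dm x$, Tate's functional equation \cite{Tate} reads
\[
\zeta(1-s,\chi^{-1},\hat\phi)=\gamma(s,\chi,\psi)\,\zeta(s,\chi,\phi).
\]
Let $G=GL_2(F)$, with center $Z$, and let $Z^2$ be the group of squares in $Z$. Put
\[
t(a)=\begin{pmatrix}a&\\&1\end{pmatrix},\qquad
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad
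w=\begin{pmatrix}&1\\1&\end{pmatrix},\qquad \bar n(x)=wn(x)w,
\]
and $N=\{n(x)\}$, $P=\{n(x)t(a)\}$. For $x\neq0$ we have $t(x)w=x\cdot wt(1/x)$ and
\begin{align}
wn(x)&=x\cdot n(1/x)\,t(-1/x^2)\,\bar n(1/x),\label{mat1}\\
\bar n(x)&=(-1/x)\cdot n(1/x)\,w\,t(-x^2)\,n(1/x).\label{mat2}
\end{align}

Throughout, $\pi$ is an irreducible admissible representation of $G$, with central character $\omega$, contragredient $\tilde\pi$ and parameter $\rho=\rho(\pi)$. If $\pi$ is generic, $\W(\pi,\psi)$ is its Whittaker model and we set $\pi^\circ=\pi$. If $\pi=\chi\circ\det$, then, as in \cite{Jo}, $\W(\pi,\psi)$ means the Whittaker model of the representation induced from $\chi|\cdot|^{1/2}\boxtimes\chi|\cdot|^{-1/2}$. In this case $\pi^\circ$ denotes its generic subrepresentation, a twist of the Steinberg representation, so that $\W(\pi,\psi)/\W(\pi^\circ,\psi)\simeq\chi\circ\det$.

The \emph{Kirillov function} of a Whittaker function $W$ is $a\mapsto W(t(a))$. The following facts hold for every $\pi$; see \cite[\S\S 2--3]{JL} and \cite[\S 9]{JPSS}.
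\begin{itemize}
\item[(K1)] The Kirillov functions vanish for large $|a|$. They form a space containing $\Sc(\Fx)$ with finite codimension.
\item[(K2)] For each character $\eta$, the integrals $\int_{\Fx}W(t(a))\eta(a)|a|^{s-1/2}\dm a$ span $L(s,\rho\otimes\eta)\,\mathbb{C}[q^{\pm s}]$.
\end{itemize}

\subsection{The exceptional representation}
Let $\widetilde G$ be the double cover of $G$ defined by Kubota's cocycle, and denote preimages of subgroups by a tilde. The center of $\widetilde G$ is $\widetilde{Z^2}$. We lift $t(a)$, $n(x)$ and $w$ by the standard section, which is a homomorphism on $P$.

The exceptional representation $\theta$, written $\theta^\psi$ in \cite{Jo,Ya}, does not depend on $\psi$. It has the following model \cite[\S 1.3 and Proposition 2.3.3]{GPS}; see also \cite[\S 2]{Ta}. Let $G^{(2)}$ be the subgroup of elements with square determinant. Then $\theta$ is induced from the Weil representation $r$ of $\widetilde G^{(2)}$ on the even functions in $\Sc(F)$. In this representation $\widetilde Z$ acts by scalars, and
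\[
r(n(b))\phi(x)=\psi(-bx^2)\phi(x),\quad
r(t(a^2))\phi(x)=|a|^{1/2}\phi(ax),\quad
r(w^{-1}t(-1))\phi(x)=c_\psi\,\hat\phi(2x).
\]
The constant $c_\psi$ is a Weil index up to sign, hence an eighth root of unity. It is the constant of Theorem \ref{thmG}.

The representation $\theta$ has a unique Whittaker model $\W(\theta,\psi^{-1})$ \cite[\S 2.1]{GPS}. It consists of the functions $W'(g)=v(g)(1)$, with $v$ in the induced space. These transform on the left by a character of $\widetilde Z$. We have $W'(t(x^2b))=|x|^{1/2}v(t(b))(x)$, and the even functions $v(t(b))$ can be prescribed freely as $b$ runs over representatives of the square classes. Hence the Kirillov functions of $\theta$ are exactly the functions
\begin{equation}\label{kirtheta}
|a|^{1/4}\sum_{\eta^2=1}\eta(a)\phi_\eta(a),\qquad\phi_\eta\in\Sc(F).
\end{equation}
In particular (K1) holds for $\theta$. The third formula for $r$, applied to the translate of $W'$ by $t(-1)$, gives
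\begin{equation}\label{wtheta}
W'(w^{-1})=c_\psi\int_{\Fx}W'(t(-x^2))\,\psi(2x)\,|x|^{1/2}\dm x.
\end{equation}

\subsection{Functional equations}
We treat the integrals for $\pi\times\pi$ and for the symmetric square together, with the following notation.
\[
\begin{array}{lllll}
\text{Case (RS):}& H=G,& C=Z,& \W'=\W(\pi,\psi^{-1}),& u=s;\\[2pt]
\text{Case (Sym):}& H=\widetilde G,& C=Z^2,& \W'=\W(\theta,\psi^{-1}),& u=s/2+1/4.
\end{array}
\]
The center $Z_H$ of $H$ acts by a fixed character on the products $\Phi=WW'$, where $W\in\W(\pi,\psi)$ and $W'\in\W'$. Let $V_s$ be the space of smooth functions $f$ on $H$ that transform under $Z_H$ by the inverse character and satisfy $f(n(x)t(a)g)=|a|^uf(g)$. In case (Sym) this is the space $I(2s-1,\omega^{-1})$ of \cite{Jo}. A \emph{holomorphic section} is a family $f_s\in V_s$, right invariant under an open subgroup independent of $s$, with $f_s(g)\in R$ for all $g$. Put
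\[
I(\Phi,f_s)=\int_{CN\backslash G}\Phi(g)f_s(g)\,dg,\qquad Mf_s(g)=\int_Ff_s(wn(x)g)\,dx.
\]
Both converge absolutely for $\re(s)\gg0$ and continue to rational functions of $q^{-s/2}$. The integral $I(\Phi,Mf_s)$ converges for $\re(s)\ll0$ and is also rational. Each of these families has a common denominator; see \cite[\S 2]{JPSS} and \cite[\S 3]{Ya}.

For a small compact open subgroup $K'$ of $H$, the \emph{elementary section} $f_s^{K'}$ is the one supported on $Z_HPK'$ and equal to $1$ on $K'$. If $\Psi$ transforms like $\Phi$ under $Z_HN$ and is right $K'$-invariant, then, whenever the integrals converge,
\begin{equation}\label{elem}
I(\Psi,f_s^{K'})=\kappa\int_{\Fx}\Psi(t(a))\,|a|^{u-1}\dm a,
\end{equation}
where $\kappa>0$ depends only on $K'$. Since $Z_HP\backslash H$ is compact, every holomorphic section is an $R$-linear combination of right translates of elementary sections, with the groups $K'$ as small as we please.

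For generic $\pi$ there is a functional equation
\begin{equation}\label{FE}
I(\Phi,Mf_s)=\Gamma(s)\,I(\Phi,f_s),\qquad
\gamma(2s-1,\omega^2,\psi)\,\Gamma(s)=
\begin{cases}
\omega(-1)\gamma(s,\pi\times\pi,\psi)&\text{(RS)},\\
\gamma(s,\pi,\Sym,\psi)&\text{(Sym)}.
\end{cases}
\end{equation}
In case (Sym) this is \cite[Proposition 3.14]{Ya}, and it defines the rational function $\gamma(s,\pi,\Sym,\psi)$. In case (RS) it is a standard reformulation of \cite[Theorem 2.7]{JPSS}. Indeed, after the substitution $g\mapsto w\,{}^tg^{-1}$ in the dual integral and integration over $Z$, that theorem says that $I(\Phi,f'_s)=\omega(-1)\gamma(s,\pi\times\pi,\psi)I(\Phi,f_s)$, where $\varphi\in\Sc(F^2)$ and
\begin{align*}
f_s(g)&=|\det g|^s\int_{\Fx}\varphi((0,z)g)\,\omega^2(z)|z|^{2s}\dm z,\\
f'_s(g)&=|\det g|^{s-1}\int_{\Fx}\hat\varphi((z,0)\,{}^tg^{-1})\,\omega^{-2}(z)|z|^{2-2s}\dm z.
\end{align*}
Now $Mf_s(g)=|\det g|^s\zeta(2s-1,\omega^2,\phi)$ with $\phi(z)=\int_F\varphi((z,x)g)\,dx$, so Tate's equation gives $f'_s=\gamma(2s-1,\omega^2,\psi)Mf_s$. These $f_s$ generate all holomorphic sections, since the characteristic function of $(0,1)K'$ gives a non-zero constant multiple of $f_s^{K'}$.

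\begin{lemma}\label{nongeneric}
In case (Sym), equation \eqref{FE} also holds for $\pi=\chi\circ\det$, with the $\gamma$-factor of $\pi^\circ$.
\end{lemma}

\begin{proof}
For $s$ outside a discrete set, the difference of the two sides is an invariant trilinear form that vanishes for $W\in\W(\pi^\circ,\psi)$. It is therefore an invariant pairing of $\theta\otimes\chi$ with $V_s$. If it is non-zero, Frobenius reciprocity shows that $\chi(\varpi)^{-1}q^{u-1}$ is an eigenvalue of $t(\varpi)$ on the space of $N$-coinvariants of $\theta$. That space is finite dimensional, so the difference vanishes for $s$ outside a discrete set.
\end{proof}

\subsection{Good sections}
Consider case (Sym). Let $\iota$ be Kable's lift to $\widetilde G$ \cite[Proposition 1.3]{Ya} of the involution
\[
g\mapsto w\,{}^tg^{-1}w=(\det g)^{-1}\,t(-1)\,g\,t(-1).
\]
Composition with $\iota$ carries $\W(\pi,\psi)$ onto $\W(\tilde\pi,\psi^{-1})$, because $\tilde\pi\simeq\pi\otimes\omega^{-1}$. It carries $\W(\theta,\psi^{-1})$ onto $\W(\theta,\psi)$ \cite[Lemma 1.9]{Ya}. The \emph{good sections}, a notion due to Piatetski-Shapiro and Rallis \cite{PSR}, are the holomorphic sections together with the sections
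\[
h^*_s=\gamma(1-2s,\omega^{-2},\psi^{-1})\,(Mh_{1-s})\circ\iota,
\]
where $h$ is a holomorphic section for $\tilde\pi$. Let $\I(s,\pi)$ be the span of the integrals $I(\Phi,f_s)$ with $f_s$ good, and $\I_{hol}(s,\pi)$ the span of those with $f_s$ holomorphic. By definition \cite[\S 2.3]{Jo}, $L(s,\pi,\Sym)$ is the generator of the $R$-module $\I(s,\pi)$ whose inverse is a polynomial in $q^{-s/2}$ with constant term $1$, and
\[
\varepsilon(s,\pi,\Sym,\psi)=\gamma(s,\pi,\Sym,\psi)\,L(s,\pi,\Sym)/L(1-s,\tilde\pi,\Sym).
\]
The change of variables $g\mapsto\iota(g)$ and equation \eqref{FE} for $(1-s,\tilde\pi,\psi^{-1})$ give
\[
I(\Phi,h^*_s)=\gamma(1-s,\tilde\pi,\Sym,\psi^{-1})\,I(\Phi\circ\iota,h_{1-s}).
\]
Thus the definition of $\I(s,\pi)$ amounts to
\begin{equation}\label{twoideals}
\I(s,\pi)=\I_{hol}(s,\pi)+\gamma(1-s,\tilde\pi,\Sym,\psi^{-1})\,\I_{hol}(1-s,\tilde\pi).
\end{equation}

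\section{Bessel Functions and $\gamma$-factors}\label{sec3}

In this section $\pi$ is generic, except in the last paragraph.

\subsection{Bessel functions}
Let $\W$ be the Whittaker model of $\pi$ or of $\theta$ with respect to any non-trivial character. Let $\W_0$ be the $P$-stable subspace of those $W$ whose Kirillov function lies in $\Sc(\Fx)$. The next lemma is well known (cf.\ \cite{GPS,So}).

\begin{lemma}\label{bessel}
There is a unique locally constant function $j$ on $\Fx$, the Bessel function of $\W$, such that
\begin{equation}\label{kernel}
W(w^{-1}g)=\int_{\Fx}j(b)\,W(t(b)g)\dm b\qquad(W\in\W_0,\ g\in P).
\end{equation}
\end{lemma}

\begin{proof}
We may call the character $\psi$ and take $g=1$. Uniqueness follows from (K1). Let $W\in\W_0$. For large $|x|$, \eqref{mat1} shows that $W(w^{-1}n(x))$ is a multiple of $W(t(-1/x^2))$, which is zero. So $x\mapsto W(w^{-1}n(x))$ lies in $\Sc(F)$.

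Fix $b\in\Fx$. The group $N$ acts trivially on $\W/\W_0$, and twisted Jacquet functors are exact. Hence $\W_0$, like $\W$, has up to scalars only one linear form transforming under $N$ by $n(x)\mapsto\psi(bx)$, namely $W\mapsto W(t(b))$. So there is a number $j(b)$ such that
\begin{equation}\label{fourier}
\int_FW(w^{-1}n(x))\,\psi(-bx)\,dx=|b|^{-1}j(b)\,W(t(b))\qquad(W\in\W_0).
\end{equation}
Choosing $W$ with $W(t(b))\ne0$ shows that $j$ is constant near $b$. Fourier inversion gives \eqref{kernel}.
\end{proof}

From now on $j=j_\pi$ is the Bessel function of $\W(\pi,\psi)$, $j'$ is that of $\W'$, and
\[
k(x)=k_\pi(x)=\psi(2x)\,j(-x^2).
\]

The Mellin transforms that we need may converge nowhere, so we read them formally. For a locally constant function $h$ on $\Fx$, and $u=s$ or $u=s/2+1/4$, put
\[
[h](u)=\sum_{m\in\mathbb{Z}}q^{-mu}\int_{|b|=q^m}h(b)\dm b.
\]
This is a formal series in $q^{-s/2}$, possibly infinite in both directions. Such series form an $R$-module. For a series $S$ and a rational function $E$, we write $S\doteq E$ if $QS$ and $QE$ are the same element of $R$ for some non-zero $Q\in R$. Clearly $S$ determines $E$. To prove $S\doteq E$ it suffices to find a non-zero $Q\in R$ such that $QS$ converges absolutely to $QE$ for $\re(s)\gg0$: multiply by the denominator of $E$ and use the uniqueness of Laurent expansions.

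\subsection{The product formula}\label{product}

\begin{proposition}\label{propprod}
If $[k](s)\doteq E(s)$, then $[j^2](s)\doteq\gamma(s,\omega,\psi)E(s)$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ and $\hat\phi$ both lie in $\Sc(\Fx)$. We claim that
\begin{equation}\label{prod}
\int_{\Fx}\hat\phi(b)\,\omega(b)\,j(b)^2\dm b=\int_F\phi(y)\,\omega(-y)^{-1}\,k(1/y)\,dy.
\end{equation}
For $W\in\W(\pi,\psi)$, the Whittaker function $g\mapsto\int_F\phi(y)W(gn(y)w)\,dy$ has Kirillov function $\hat\phi(b)W(t(b)w)$. It therefore lies in $\W_0$, and \eqref{kernel} gives
\begin{equation}\label{prodW}
\int_{\Fx}j(b)\,\hat\phi(b)\,W(t(b)w)\dm b=\int_F\phi(y)\,W(\bar n(y))\,dy.
\end{equation}
Take $W$ with Kirillov function $\mathrm{vol}(U)^{-1}\mathbf{1}_U$, where $U\subset\Ou$ is an open subgroup. If $(a,x)$ stays in a given compact subset of $\Fx\times F$ and $U$ is small enough, then \eqref{kernel} gives
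\[
W(wt(a)n(x))=\mathrm{vol}(U)^{-1}\int_Uj(b/a)\,\psi(bx)\dm b=j(1/a)\,\psi(x).
\]
So for small $U$ we have $W(t(b)w)=\omega(b)j(b)$ on the support of $\hat\phi$. By \eqref{mat2} we also have $W(\bar n(y))=\omega(-y)^{-1}k(1/y)$ on the support of $\phi$. Thus \eqref{prodW} becomes \eqref{prod}.

Now replace $\phi(y)$ in \eqref{prod} by $|a|^{-1}\phi(y/a)$, whose Fourier transform is $\hat\phi(ab)$. Multiply by $\omega(a)|a|^s$, integrate over $|a|=q^m$ against $d^\times a$, and sum formally over $m$. Each coefficient is an integral over a compact set, and we get
\[
\zeta(s,\omega,\hat\phi)\,[j^2](s)=\omega(-1)\,\zeta(1-s,\omega^{-1},\phi)\,[k](s).
\]
Both zeta integrals lie in $R$. By Tate's equation for $\hat\phi$, the factor in front of $[k](s)$ equals $\gamma(s,\omega,\psi)\zeta(s,\omega,\hat\phi)$. It remains to choose $\phi$ with $\zeta(s,\omega,\hat\phi)\ne0$. Take $\hat\phi=\omega^{-1}\mathbf{1}_{\Ou}+\lambda\mathbf{1}_{\varpi\Ou}$, with the constant $\lambda$ chosen so that $\phi(0)=\int_F\hat\phi(x)\,dx=0$.
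\end{proof}

\subsection{The Mellin transform}

\begin{proposition}\label{propmellin}
In both cases (RS) and (Sym), we have $[jj'](u)\doteq\Gamma(s)$.
\end{proposition}

\begin{proof}
Take $W$ and $W'$ with Kirillov function $\mathbf{1}_{\Ou}$, and let $\Phi=WW'$. For a function $\Psi$ on $H$ write $\Psi^\sharp(g)=\int_F\Psi(w^{-1}n(x)g)\,dx$ when this converges. By \eqref{kernel},
\[
W(w^{-1}n(x)t(a))=\int_{|ab|=1}j(b)\psi(bx)\dm b,\qquad
W'(w^{-1}n(x)t(a))=\int_{|ab|=1}j'(b)\psi(-bx)\dm b.
\]
Parseval's formula gives $\Phi^\sharp(t(a))=|a|\int_{|ab|=1}j(b)j'(b)\dm b$. Hence, as formal series,
\begin{equation}\label{radon}
\int_{\Fx}\Phi^\sharp(t(a))\,|a|^{u-1}\dm a=\mathrm{vol}(\Ou)\,[jj'](u).
\end{equation}

The operation $\sharp$ is formally adjoint to $M$. To use this we first make the support of $\Phi$ compact. The element $d=w^{-1}t(\varpi^{-2})w$ is the product of $t(\varpi^2)$ and an element of $Z_H$. Put $\Delta\Psi(g)=\Psi(d\cdot g)$, and write $H=Z_HP\Omega$ with $\Omega$ compact. There are finitely many functions $a\mapsto\Phi(t(a)g)$ with $g\in\Omega$. By (K1) they vanish for large $|a|$, and their germs at $0$ lie in a finite dimensional space stable under $a\mapsto\varpi^2a$. By the Cayley-Hamilton theorem there is a non-zero polynomial $Q$ such that $\Phi_1=Q(\Delta)\Phi$ has compact support modulo $Z_HN$.

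Directly from the definitions,
\[
(\Delta\Psi)^\sharp(g)=q^{-2}\,\Psi^\sharp(t(\varpi^{-2})g),\qquad Mf_s(d\cdot g)=q^{2u-2}Mf_s(g).
\]
Moreover, translating an integrand on the left by $d$ multiplies its integral over $CN\backslash G$ by $q^{-2}$. It follows that applying $\Delta$ to $\Phi$ multiplies both the left side of \eqref{radon} and $I(\Phi,Mf_s)$ by $q^{-2u}$. In particular, \eqref{FE} gives
\[
I(\Phi_1,Mf_s)=Q(q^{-2u})\,\Gamma(s)\,I(\Phi,f_s).
\]
The left side is an integral over a compact set, so it may be evaluated for $\re(s)\gg0$, where the integral $Mf_s$ converges absolutely. There Fubini's theorem gives
\[
I(\Phi_1,Mf_s)=\int_{C\backslash G}\Phi_1(g)f_s(wg)\,dg=\int_{C\backslash G}\Phi_1(w^{-1}g)f_s(g)\,dg=I(\Phi_1^\sharp,f_s),
\]
with absolute convergence. Take $f_s=f_s^{K'}$, where $K'$ fixes $W$ and $W'$. By \eqref{elem},
\[
\int_{\Fx}\Phi_1^\sharp(t(a))\,|a|^{u-1}\dm a=Q(q^{-2u})\,\Gamma(s)\,\mathrm{vol}(\Ou).
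\]
In view of \eqref{radon}, this says that $Q(q^{-2u})[jj'](u)$ converges absolutely to $Q(q^{-2u})\Gamma(s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmG}}
In case (RS), the map $W\mapsto W(t(-1)\,\cdot\,t(-1))$ carries $\W(\pi,\psi)$ onto $\W'$ and preserves Kirillov functions. Since $t(-1)wt(-1)=-w$, we get $j'=\omega(-1)j$. In case (Sym), comparing \eqref{kernel} with \eqref{wtheta} gives
\[
\int_{\Fx}j'(b)\,\xi(b)\dm b=c_\psi\int_{\Fx}\xi(-x^2)\,\psi(2x)\,|x|^{1/2}\dm x\qquad(\xi\in\Sc(\Fx)).
\]
Taking for $\xi$ the restriction of $j$ to each set $|b|=q^m$, we get $[jj'](s/2+1/4)=c_\psi[k](s)$. So Proposition \ref{propmellin} says that
\begin{equation}\label{twomellin}
[j^2](s)\doteq\frac{\gamma(s,\pi\times\pi,\psi)}{\gamma(2s-1,\omega^2,\psi)},\qquad
c_\psi\,[k](s)\doteq\frac{\gamma(s,\pi,\Sym,\psi)}{\gamma(2s-1,\omega^2,\psi)}.
\end{equation}
Proposition \ref{propprod} now yields
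\[
\gamma(s,\omega,\psi)\,\gamma(s,\pi,\Sym,\psi)=c_\psi\,\gamma(s,\pi\times\pi,\psi).
\]
Since $\gamma(s,\pi\times\pi,\psi)=\gamma(s,\rho\otimes\rho,\psi)$ and $\rho\otimes\rho=\omega\oplus\Sym\rho$, the theorem holds for generic $\pi$.

If $\pi$ is not generic, neither side of the theorem changes when $\pi$ is replaced by $\pi^\circ$. For the left side this is Lemma \ref{nongeneric}. For the right side, $\rho(\pi)$ and $\rho(\pi^\circ)$ differ only in their monodromy operators, on which Artin $\gamma$-factors do not depend. \qed

\section{The Equality of $L$-functions}\label{sec4}

\subsection{Holomorphic sections}
Let $\pi$ be arbitrary again, and define $e\in\mathbb{R}$ by $|\omega(a)|=|a|^e$.

\begin{proposition}\label{prophol}
We have $\I_{hol}(s,\pi)=A_\pi(s)\,L(s,\Sym\rho)\,R$ for an element $A_\pi\in R$ all of whose zeros lie on the line $\re(s)=-e$.
\end{proposition}

\begin{proof}
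By \eqref{elem} and the remark after it, $\I_{hol}(s,\pi)$ is generated over $R$ by the integrals
\[
\int_{\Fx}W(t(a))\,W'(t(a))\,|a|^{s/2-3/4}\dm a.
\]
Insert \eqref{kirtheta}. By (K1), the products $W(t(a))\phi(a)$ with $\phi\in\Sc(F)$ are exactly the Kirillov functions of $\pi$. Hence (K2) gives
\[
\I_{hol}(s,\pi)=\sum_{\eta^2=1}L(s/2,\rho\otimes\eta)\,R.
\]
For a character $\chi$ of $\Fx$ we have
\begin{equation}\label{onechar}
\sum_{\eta^2=1}L(s/2,\chi\eta)\,R=L(s,\chi^2)\,R.
\end{equation}
Indeed, if $\chi^2$ is ramified, then so is every $\chi\eta$. Otherwise exactly two of the $\chi\eta$ are unramified, and their values at $\varpi$ are the two square roots of $\chi^2(\varpi)$. We now go through the possibilities for $\rho$.

If $\rho$ is irreducible as a representation of the Weil group, then $\I_{hol}(s,\pi)=R$, and we take $A_\pi=L(s,\Sym\rho)^{-1}$. Its zeros lie on $\re(s)=-e$ because $\rho\otimes|\cdot|^{-e/2}$ is unitary.

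If $\rho$ has non-zero monodromy, the kernel of the monodromy is a character $\chi$, and its kernel on $\Sym\rho$ is $\chi^2$. Thus $L(s,\rho\otimes\eta)=L(s,\chi\eta)$ and $L(s,\Sym\rho)=L(s,\chi^2)$. By \eqref{onechar} we can take $A_\pi=1$.

If $\rho=\chi_1\oplus\chi_2$, then $L(s,\Sym\rho)=L(s,\chi_1^2)L(s,\chi_2^2)L(s,\omega)$, and \eqref{onechar} gives
\[
L(s,\chi_1^2)R+L(s,\chi_2^2)R\ \subset\ \I_{hol}(s,\pi)\ \subset\ L(s,\chi_1^2)L(s,\chi_2^2)R.
\]
So we can take for $A_\pi$ a divisor of $L(s,\Sym\rho)^{-1}$ in $R$. If $|\chi_1|=|\chi_2|$, all poles of $L(s,\Sym\rho)$ lie on $\re(s)=-e$, and we are done. Otherwise $L(s,\chi_1^2)$ and $L(s,\chi_2^2)$ have no common pole. The two outer modules are then equal, and we take $A_\pi=L(s,\omega)^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmL}}
By Theorem \ref{thmG}, the factor $\gamma(1-s,\tilde\pi,\Sym,\psi^{-1})$ is a unit of $R$ times $L(s,\Sym\rho)/L(1-s,\Sym\rho(\tilde\pi))$. Substituting this and Proposition \ref{prophol} in \eqref{twoideals}, we obtain
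\[
\I(s,\pi)=L(s,\Sym\rho)\,\bigl(A_\pi(s)R+A_{\tilde\pi}(1-s)R\bigr).
\]
The zeros of $A_\pi(s)$ lie on $\re(s)=-e$. Since $\tilde\pi$ has central character $\omega^{-1}$, those of $A_{\tilde\pi}(1-s)$ lie on $\re(s)=1-e$. These two elements of $R$ have no common zero, so they generate $R$. Thus $L(s,\Sym\rho)$ generates $\I(s,\pi)$. Its inverse is a polynomial in $q^{-s/2}$ with constant term $1$, so it equals $L(s,\pi,\Sym)$. \qed

\section{Stability under Ramified Twists}\label{sec5}

\begin{lemma}\label{smooth}
If $\pi$ and $\sigma$ are generic with the same central character $\omega$, then $k_\pi-k_\sigma$ is invariant under an open subgroup $U$ of $\Ou$.
\end{lemma}

\begin{proof}
Take $W_\pi\in\W(\pi,\psi)$ and $W_\sigma\in\W(\sigma,\psi)$ with Kirillov function $\mathbf{1}_{\Ou}$. Applying \eqref{fourier} to their right translates by $t(1/b)$, we get
\[
\omega(b)\bigl(j_\pi(b)-j_\sigma(b)\bigr)=\int_F(W_\pi-W_\sigma)(t(b)wn(x))\,\psi(-x)\,dx.
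\]
The function $W_\pi-W_\sigma$ vanishes on $ZP$. By \eqref{mat1}, the integrand vanishes for $x$ outside a compact set independent of $b$. So the right side is the difference of a Kirillov function of $\pi$ and one of $\sigma$. Hence $j_\pi-j_\sigma$ is invariant under an open subgroup of $\Ou$ and vanishes for large $|b|$. On a ball about $0$, the function $\psi(2x)$ is also invariant under an open subgroup of $\Ou$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
For the $\gamma$-factors we may assume, by Lemma \ref{nongeneric}, that $\pi$ and $\sigma$ are generic. From \eqref{kernel} we get $j_{\pi\otimes\chi}(b)=\chi(-b)^{-1}j_\pi(b)$, and so $k_{\pi\otimes\chi}=\chi^{-2}k_\pi$; the same holds for $\sigma$. If the conductor of $\chi$ is large, then $\chi^2$ is non-trivial on the group $U$ of Lemma \ref{smooth}, and every coefficient of $[\chi^{-2}(k_\pi-k_\sigma)](s)$ vanishes. By \eqref{twomellin} the two $\gamma$-factors agree.

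If the conductor of $\chi$ is large, then $\Sym\rho(\pi)\otimes\chi^2$, $\Sym\rho(\sigma)\otimes\chi^2$ and their duals have no non-zero vector fixed by inertia. By Theorem \ref{thmL}, the symmetric square $L$-functions of $\pi\otimes\chi$, $\sigma\otimes\chi$ and their contragredients are all $1$. The $\varepsilon$-factors are then equal to the $\gamma$-factors, so they agree as well.
\end{proof}

\end{document}
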